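\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{rem}{Remark}

\def\cB{\mathcal{B}} \def\cE{\mathcal{E}} \def\cF{\mathcal{F}}
\def\cG{\mathcal{G}} \def\cM{\mathcal{M}} \def\cN{\mathcal{N}}
\def\NCSP{{\rm \#CSP}} \def\LSM{\mathsf{LSM}} \def\BIS{{\sf \#BIS}}
\def\FP{{\sf FP}} \def\NP{{\sf NP}} \def\RP{{\sf RP}}
\def\EQ{\mathrm{EQ}} \def\NEQ{\mathrm{NEQ}} \def\IMP{\mathrm{IMP}}
\def\ang#1{\langle #1\rangle} \def\Fzo{\ang{\cF,\delta_0,\delta_1}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\size}{size}

\title{Boolean approximate counting CSPs with pinning, and implications for antiferromagnetic two-spin}
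\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximation of $\NCSP(\cF)$, where $\cF$ is a finite set of nonnegative rational-valued functions on the Boolean domain. Backens, Bulatov, Goldberg, McQuillan and \v{Z}ivn\'y classified this problem when a strictly increasing and a strictly decreasing permissive unary function are available. We extend their classification to the setting in which only the pinning functions are available, for every $\cF$ that cannot define a function supported on the implication relation. This covers all sets of permissive functions and all sets of monotone functions. The new tractable cases are characterised by a bound on the covariance matrices of gadgets. When the bound holds, Glauber dynamics gives an FPRAS. When it fails, the problem is \BIS-hard if $\cF$ is log-supermodular, and otherwise has no FPRAS unless $\NP=\RP$. The same criterion settles the remaining antiferromagnetic two-spin problems, without pinning. This completes the classification of $\NCSP(f)$ for a single binary function~$f$.
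\end{abstract}

\section{Introduction}

Let $\cB$ be the set of nonnegative rational-valued functions of Boolean variables, and let $\cF$ be a finite subset of $\cB$. An instance $\Omega$ of the counting constraint satisfaction problem $\NCSP(\cF)$ applies functions from $\cF$ to tuples of variables. The \emph{weight} of an assignment is the product of the values of these constraints, and the task is to compute the total weight $Z(\Omega)$ of all assignments. For example, if the only function in $\cF$ is the binary function $1-xy$, then an instance is a graph and $Z(\Omega)$ counts its independent sets. In statistical physics, $Z(\Omega)$ is the \emph{partition function} of a spin system.

We ask when $\NCSP(\cF)$ has a fully polynomial randomised approximation scheme (FPRAS). Dyer, Goldberg and Jerrum~\cite{DGJ} answered this for $\{0,1\}$-valued functions. Each problem is in \FP, or is equivalent to the problem \BIS\ of counting independent sets in bipartite graphs, or has no FPRAS unless $\NP=\RP$. Bulatov et al.~\cite{BDGJM} treated weighted functions in the \emph{conservative} case, where all unary functions are available. There the tractable functions form the class $\cN$ of product-type functions, and the class $\LSM$ of log-supermodular functions separates the two levels of hardness.

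Backens et al.~\cite{BBGMZ} showed that two unary functions suffice for this classification. Both must be \emph{permissive}, that is, strictly positive; one must be strictly increasing and the other strictly decreasing. We refer to these as \emph{both kinds of unaries}. They then considered the weaker assumption that only the pinning functions $\delta_0(x)=1-x$ and $\delta_1(x)=x$ are available. They found that the clone $\Fzo$ of definable functions contains both kinds of unaries unless $\cF$ is essentially unweighted or satisfies a monotonicity condition. The monotone case was left open. It contains phase transitions, so its complexity depends on the numerical values of the functions.

In this paper, we give a criterion for the monotone case. It is convenient to exchange $0$ and $1$, and to work with \emph{antitone} functions, which satisfy $f(x)\geq f(y)$ whenever $x\leq y$.

\begin{dfn}\label{dfn:stable}
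Let $\cG$ be a finite set of non-zero antitone functions and let $\lambda>0$. Given an instance of $\NCSP(\cG,\delta_0)$ and a set $T$ of its variables, draw an assignment $x$ with probability proportional to its weight times $\prod_{v\in T}\lambda^{x_v}$. Let $\chi_\lambda(\cG)$ be the supremum, over all instances and all $T$, of the largest eigenvalue of the covariance matrix of $(x_v)_{v\in T}$. The set $\cG$ is \emph{stable} if $\chi_\lambda(\cG)<\infty$ for all sufficiently small $\lambda>0$.
\end{dfn}

We call $\cF$ \emph{essentially antitone} if each of its functions is the product of an antitone function with some pinning and equality constraints. We write $\cF^\circ$ for the finite set of non-zero antitone functions that arise from functions in $\cF$ by pinning and identifying arguments. The set $\bar\cF$ is obtained from $\cF$ by exchanging $0$ and $1$, and $\IMP=\{(0,0),(0,1),(1,1)\}$. The remaining terms are defined in Section~\ref{sec:defs}.

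\newcommand{\statepin}{Let $\cF$ be a finite subset of $\cB$. Suppose that $\Fzo$ contains both kinds of unaries, or that it contains no function with support $\IMP$.
\begin{enumerate}
\item $\NCSP(\cF,\delta_0,\delta_1)$ has an FPRAS if
\begin{enumerate}
\item $\cF\subseteq\cN$, or
\item every function in $\cF$ is pure affine, or
\item some $\cG\in\{\cF,\bar\cF\}$ is essentially antitone and $\cG^\circ$ is stable.
\end{enumerate}
\item Otherwise, if $\cF\subseteq\LSM$, then $\BIS\leq_{AP}\NCSP(\cF,\delta_0,\delta_1)$.
\item Otherwise, $\NCSP(\cF,\delta_0,\delta_1)$ has no FPRAS unless $\NP=\RP$.
\end{enumerate}}
\begin{thm}\label{thm:pin}
\statepin
\end{thm}

The first alternative in the hypothesis is the setting of \cite[Theorem~1]{BBGMZ}. The second holds for every set of permissive functions. It also holds for every finite subset of the clone $\mathsf{Pin\text{-}MON}$, which contains all monotone functions and was exhibited in \cite[Section~5.2]{BBGMZ} as a case in which pinning does not yield both kinds of unaries.

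Our second result concerns the two-spin problem $\NCSP(f)$, where $f$ is binary and need not be symmetric. No unary functions are assumed here. Backens et al.\ classified this problem except when $f$ is nontrivial and antiferromagnetic, and $f$ or its bit-flip $\bar f$ is monotone. We settle that case.

\newcommand{\statetwo}{Let $f\in\cB$ be a nontrivial antiferromagnetic binary function.
\begin{enumerate}
\item If some $g\in\{f,\bar f\}$ is antitone and $\{g\}$ is stable, then $\NCSP(f)$ has an FPRAS.
\item Otherwise, $\NCSP(f)$ has no FPRAS unless $\NP=\RP$.
\end{enumerate}}
\begin{thm}\label{thm:two}
\statetwo
\end{thm}

For symmetric $f$, the complexity is governed by uniqueness on regular trees \cite{LLY,SS,GSV}. Polynomial mixing at the threshold itself has been proved for the hard-core and Ising models~\cite{CCYZ} and for further symmetric systems~\cite{CJMYZ}. Those results analyse tree recursions for the model in question. Our proofs use no tree recursion for the threshold, which allows them to handle asymmetry and arbitrary arity. They leave no boundary case.

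Stability is a variant of the spectral independence of Anari, Liu and Oveis Gharan~\cite{ALO}. The difference is that it looks only at variables which carry the extra factor $\lambda$. Section~\ref{sec:hard} shows that a single gadget with a large enough eigenvalue implies hardness. It builds phase gadgets in the sense of Sly~\cite{Sly} and Cai et al.~\cite{CGG}, using the second moment method as in~\cite{MWW}. Section~\ref{sec:alg} gives the algorithm. Its analysis builds on the field dynamics of Chen, Feng, Yin and Zhang~\cite{CFYZ} and on the localisation schemes of Chen and Eldan~\cite{CE}. Other borrowed ideas are credited where they are used.

Three questions remain open. First, Theorem~\ref{thm:pin} does not cover sets that define a weighted implication but not both kinds of unaries. Second, we have no closed form for stability, and we do not know whether it is decidable. Third, as in~\cite{BBGMZ}, Property~2 is only a lower bound. Whether all log-supermodular counting reduces to \BIS\ is unknown; see Liu and Yin~\cite{LY}, who give a subexponential algorithm for it.

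\section{Definitions and preliminaries}\label{sec:defs}

The \emph{support} of $f\in\cB$ is the set of inputs on which it is non-zero. A function is \emph{pure} if it takes at most one non-zero value, and \emph{pure affine} if its support is also the solution set of a linear system over $\mathrm{GF}(2)$. It is in $\LSM$ if $f(x\vee y)f(x\wedge y)\geq f(x)f(y)$ for all $x,y$. We write $\EQ$ and $\NEQ$ for the binary equality and disequality functions. A binary function is \emph{ferromagnetic} if it is in $\LSM$, and \emph{antiferromagnetic} otherwise. It is \emph{trivial} if it is a product of unary functions, possibly multiplied by $\EQ$ or $\NEQ$.

The \emph{functional clone} $\ang{\cF}$ is the closure of $\cF\cup\{\EQ\}$ under products, summation over an argument, and permutation and addition of arguments. The class $\cN$ is the clone generated by $\NEQ$ and all unary functions. The class $\LSM$ is a clone containing all unary functions~\cite{BDGJM}.

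We write $\leq_{AP}$ for approximation-preserving reducibility~\cite{DGGJ}. Such a reduction may be randomised and may make polynomially many adaptive oracle calls. The complexity of $\NCSP(\cF)$ is unaffected by scaling a function, by replacing $\cF$ with $\bar\cF$, or by adding a function from $\ang{\cF}$.

The Hamming weight of $x$ is $|x|$, its restriction to a set $A$ is $x_A$, and $e_i$ is the $i$-th unit vector. We use $H$ for entropy, $D(\cdot\|\cdot)$ for relative entropy, and $p_t$ for the Bernoulli distribution with mean $t$. The norm $\|\cdot\|$ is the Euclidean norm or the associated operator norm. For real random variables $\psi,\xi_1,\dots,\xi_k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\sum_i\Cov(\psi,\xi_i)^2\leq\|\Cov(\xi_1,\dots,\xi_k)\|\,\Var\psi .
\end{equation}

\subsection{Antitone functions}

An \emph{antitone set} is a finite set $\cG$ of antitone functions, scaled so that $f(0,\dots,0)=1$. It is \emph{closed under pinning} if it contains, up to scaling, every non-zero function obtained by pinning arguments of its members. A \emph{$\cG$-instance} is an instance of $\NCSP(\cG,\delta_0)$. Its \emph{Gibbs distribution} gives each assignment a probability proportional to its weight. A \emph{field} $t$ on a variable $x$ is a factor $t^x$.

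\begin{obs}\label{obs:half}
If the weight function is antitone, then each variable is $0$ with probability at least $1/2$, conditioned on any values of other variables. Hence $\Pr(x_A=0)\geq2^{-|A|}$.
\end{obs}

An antitone binary function $g$ with $g(0,0)=1$ is nontrivial exactly when $g(1,1)\neq g(1,0)g(0,1)$. In that case
\begin{equation}\label{eq:binary}
g(x,y)=a^xb^y\rho^{xy},\qquad 0<a,b\leq1,\quad \rho\geq0,\quad\rho\neq1,
\end{equation}
where $0^0=1$. It is ferromagnetic if $\rho>1$ and antiferromagnetic if $\rho<1$.

\begin{lem}\label{lem:binary}
Let $\cG$ be an antitone set that is closed under pinning. If $\cG\nsubseteq\LSM$, then $\cG$ contains an antiferromagnetic binary function. If $\cG$ is unstable, then it contains a nontrivial binary function.
\end{lem}
\begin{proof}
Suppose that $\cG$ has no antiferromagnetic binary function, and let $f\in\cG$. An argument $i$ with $f(e_i)=0$ splits off as a factor $\delta_0$, so we may assume that there is none. Whenever $x_i=x_j=0$ and $i\neq j$, we have
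\[
f(x+e_i+e_j)f(x)\geq f(x+e_i)f(x+e_j).
\]
By induction on $|x|$, the function $f$ is permissive. For permissive functions these inequalities imply log-supermodularity~\cite{Topkis}. If $\cG$ has no nontrivial binary function, then they are all equalities, so every $f\in\cG$ is a product of unary functions. The variables of every instance are then independent, and $\chi_\lambda(\cG)\leq1/4$.
\end{proof}

\subsection{Existing results}

\begin{thm}[Backens et al.~{\cite[Theorems~1 and~2 and Section~5.1]{BBGMZ}}]\label{thm:old}
Let $\cF$ be a finite subset of $\cB$.
\begin{enumerate}
\item If $\cF\subseteq\cN$, then $\NCSP(\cF)$ is in \FP. If $\cF\nsubseteq\cN$ and $\cF$ contains both kinds of unaries, then $\NCSP(\cF)$ is \BIS-hard. If in addition $\cF\nsubseteq\LSM$, then it has no FPRAS unless $\NP=\RP$.
\item Suppose that $\Fzo$ does not contain both kinds of unaries and that some function in $\cF$ is not pure. Then, after possibly replacing $\cF$ with $\bar\cF$, every function in $\cF$ has a support that is closed under $\wedge$ and is antitone on that support.
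\item If $f$ is a nontrivial antiferromagnetic binary function and neither $f$ nor $\bar f$ is antitone, then $\NCSP(f)$ has no FPRAS unless $\NP=\RP$.
\end{enumerate}
\end{thm}

Conjunctions of pins and implications define log-supermodular functions, so the trichotomy of~\cite{DGJ} has the following consequence.

\begin{thm}[{\cite[Theorem~3]{DGJ}}]\label{thm:pure}
Let $\cF$ be a finite set of pure functions. If they are all pure affine, then $\NCSP(\cF)$ is in \FP. Otherwise it is \BIS-hard, and if in addition $\cF\nsubseteq\LSM$, then it has no FPRAS unless $\NP=\RP$.
\end{thm}

\begin{thm}[\cite{Sly}, {\cite[Corollary~3]{CGG}}]\label{thm:six}
Counting independent sets in graphs of maximum degree at most $6$ has no FPRAS unless $\NP=\RP$. Its restriction to bipartite graphs is \BIS-hard.
\end{thm}

We also use two standard inequalities. The \emph{\L ojasiewicz inequality}~\cite{Loj} concerns a real-analytic function $F$ with non-empty zero set $Z$. It says that on each compact subset of the domain, $|F(x)|\geq c\dist(x,Z)^q$ for some $c>0$ and $q\geq1$. The \emph{bounded differences inequality}~\cite{McD} applies to a function of a fixed number of independent uniform permutations of $[N]$. If a transposition changes the function by $O(1)$, then the probability that it deviates from its mean by more than $z$ is at most $2\exp(-\Omega(z^2/N))$.

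\section{Counting CSPs with unstable sets of functions}\label{sec:hard}

Throughout this section, $\cG$ is an antitone set containing a nontrivial binary function $g$, written as in~\eqref{eq:binary}. We prove the following.

\begin{thm}\label{thm:hard}
There are constants $\lambda_0,\chi_0>0$, depending only on $g$, with the following property. Suppose that $\chi_\lambda(\cG)>\chi_0$ for some $\lambda\leq\lambda_0$. If $\rho>1$, then $\BIS\leq_{AP}\NCSP(\cG)$. If $\rho<1$, then $\NCSP(\cG)$ has no FPRAS unless $\NP=\RP$.
\end{thm}

We first show that small fields and weak interactions can be simulated. We then use them to connect many copies of a gadget with large covariance, so that the resulting system has exactly two phases. The phase serves as a new Boolean variable, which can be biased in either direction.

\subsection{Small fields and weak links}

A field $t$ on $x$ is \emph{realised} by an instance of $\NCSP(g)$ if summing out all variables other than $x$ gives a multiple of $t^x$. The next proof uses the classical argument that sums of Cantor sets contain intervals; see~\cite{CHM}. Contracting maps are used in a similar way to implement fields in~\cite{BGGSa}.

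\begin{lem}\label{lem:fields}
There is $\lambda_1\in(0,1]$ such that every field $t\in(0,\lambda_1]$ is a limit of realisable fields. For $t$ above any fixed positive bound, a tree realising a field within a factor $e^{\pm\eta}$ of $t$ can be found in time polynomial in $1/\eta$.
\end{lem}
\begin{proof}
Let $c=g(1,1)\leq\min(a,b)$. Realisable fields are closed under products. If $y$ carries a field $t\leq1$, then the constraint $g(x,y)$ gives $x$ the field $M(t)=(a+ct)/(1+bt)\in[a/2,1]$. So $\omega=M(1)$ is realisable, and $\omega<1$ because $c\neq ab$. Put $\Lambda_0(h)=\log M(e^h)$ and $\Lambda_1(h)=\Lambda_0(h+\log\omega)$. For $t=e^h\leq1$, the derivative
\[
\Lambda_0'(h)=\frac{ct}{a+ct}-\frac{bt}{1+bt}
\]
is non-zero and has absolute value at most $1/2$. Thus $\Lambda_0$ and $\Lambda_1$ are strictly monotone contractions of $[\log(a/2),0]$, with different fixed points. Let $C$ be the non-empty compact set with $C=\Lambda_0(C)\cup\Lambda_1(C)$. Its convex hull $I$ has positive length.

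For a binary word $w$, let $\Lambda_w$ be the corresponding composition. The field $\exp\Lambda_w(0)$ is realised by a tree whose size is linear in the length of $w$. Every point of $C$ is within $O(2^{-k})$ of $\Lambda_w(0)$ for some word of length $k$.

The functions $\log|\Lambda_i'|$ are Lipschitz and the maps contract by a factor $1/2$. By the chain rule, $\max|\Lambda_w'|/\min|\Lambda_w'|$ is therefore bounded independently of $w$. Hence there is $\kappa>0$ such that each \emph{child} $\Lambda_w\Lambda_i(I)$ of $\Lambda_w(I)$ has at least $\kappa$ times its length. The two children lie in their parent, and together they contain its endpoints.

Fix an integer $m\geq1+1/\kappa$. We claim that every $z\in mI$ is a sum of $m$ points of $C$. Start with $m$ copies of $I$, and repeatedly replace a longest interval with one of its children. The lengths stay within a factor $\kappa$ of each other. So the sum of the other $m-1$ intervals is at least as long as the one being replaced, and we can choose the child so that $z$ remains in the sum of the intervals. The intervals shrink to points of $C$, which proves the claim.

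The intervals $jmI$, for $j\geq1$, cover a half-line $(-\infty,\log\lambda_1]$. A bounded part of it needs only boundedly many summands. The tree is found by trying all tuples of words of length $O(\log(1/\eta))$.
\end{proof}

An \emph{extended instance} is a $\cG$-instance together with a set $T$ of its variables, a field in $(0,\lambda_2]$ on each variable of $T$, and some \emph{links} between variables of $T$. A link is a factor $\rho^{xy}$, or a factor $e^{Jxy}$ with $0<J\leq J_1$. Each variable may occur at most three times in links. The constants $\lambda_2$ and $J_1$ come from the next lemma.

\begin{lem}\label{lem:extended}
There are $\lambda_2,J_1>0$, depending only on $g$, such that the following holds. Fix any positive lower bound on the fields and on the parameters $J$. Then approximating the partition function of an extended instance with rational parameters is AP-reducible to $\NCSP(\cG)$.
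\end{lem}
\begin{proof}
The constraint $g(x,y)$ supplies the link $\rho^{xy}$, along with fields $a$ and $b$. Now take a new variable $z$ with field $t\leq\lambda_1$, and apply $g(x,z)$ and $g(y,z)$. With $\tau=b^2t$, summing out $z$ gives
\[
a^{x+y}(1+\tau\rho^{x+y})=(1+\tau)\Bigl(a\,\frac{1+\tau\rho}{1+\tau}\Bigr)^{x+y}e^{Jxy},
\qquad e^J=1+\frac{\tau(1-\rho)^2}{(1+\tau\rho)^2}.
\]
As $t$ ranges over $(0,\lambda_1]$, the parameter $J$ covers an interval $(0,J_1]$. The accompanying fields lie in $[a/2,1]$.

Put $\lambda_2=\lambda_1\min(a/2,b)^3$. After all links have been built, the field still required on each variable of $T$ is at most $\lambda_1$. Lemma~\ref{lem:fields} supplies all fields to inverse polynomial accuracy. Finally, replace each constraint $\delta_0$ with a polynomially high power of the field $\omega$. This causes negligible error, because the all-zero assignment has weight $1$ and no assignment has larger weight.
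\end{proof}

\subsection{Two coexisting phases}

The contribution of a random system of links will be described by
\[
\varphi(t,J)=\max_\gamma\bigl(J\gamma(1,1)-D(\gamma\|p_t\otimes p_t)\bigr),
\]
where $\gamma$ ranges over distributions on $\{0,1\}^2$ with both marginals equal to $p_t$.

\begin{lem}\label{lem:phi}
There is $J_2>0$ such that $\varphi$ is analytic on $[0,1]\times[0,J_2]$ and has the following properties there.
\begin{enumerate}
\item There is $\kappa=\kappa(t,J)\in[0,2J]$ such that $k(x,y)=1+\kappa(x-t)(y-t)$ is positive and $J\gamma(1,1)=\varphi(t,J)+\E_\gamma\log k$ for every $\gamma$ as above.
\item $|\partial_t\partial_J\varphi|<3$ and $\partial_t^2\partial_J\varphi\geq1$. Consequently $|\partial_t\varphi|\leq3J$ and $\partial_t^2\varphi\geq J$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the equation $\log k(1,1)+\log k(0,0)-2\log k(0,1)=J$. At $\kappa=0$, its left-hand side is $0$ and has $\kappa$-derivative $1$. So for small $J$ it has an analytic solution $\kappa=J+O(J^2)$. For this solution, $Jxy-\log k(x,y)=c_0+c_1(x+y)$, with $c_0$ and $c_1$ analytic in $(t,J)$.

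The distribution $\gamma^*=k\cdot(p_t\otimes p_t)$ has the required marginals, and the expression being maximised equals $c_0+2c_1t-D(\gamma\|\gamma^*)$. Hence $\varphi=c_0+2c_1t$, which gives Property~1. Furthermore,
\[
\partial_J\varphi=\gamma^*(1,1)=t^2+\kappa t^2(1-t)^2 .
\]
As $J\to0$, this tends to $t^2$ together with its first two $t$-derivatives. Since $\varphi(t,0)=0$, Property~2 follows.
\end{proof}

Set $\lambda_0=e^{-2}\lambda_2$ and $\chi_0=\max(512,8/J_1,8/J_2)$. Under the hypothesis of Theorem~\ref{thm:hard}, fix $\lambda\leq\lambda_0$, an instance $\Omega$ and a set $T$ whose covariance matrix has norm $\chi>\chi_0$. Remove from $T$ any variable that is always $0$.

For $x\in\{0,1\}^T$, let $W(x)$ be the total weight of the assignments of $\Omega$ extending $x$. Since $W$ is antitone, its support $\Sigma$ contains $0$ and all unit vectors. For $h\in\mathbb R^T$, let $\mu_h(x)\propto W(x)e^{\langle h,x\rangle}$. For a distribution $\nu$ on $\Sigma$, let $m(\nu)$ be its mean. Given vectors $s$ and $J$ indexed by $T$, define
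\[
\Phi(\nu)=H(\nu)+\E_\nu\log W+\sum_{v\in T}\bigl(s_vm_v(\nu)+\varphi(m_v(\nu),J_v)\bigr).
\]
Entropy has infinite slope at the boundary of the simplex, so every maximiser $\nu$ of $\Phi$ has full support on $\Sigma$. Differentiating then gives
\begin{equation}\label{eq:stationary}
\nu=\mu_h,\qquad h_v=s_v+\partial_t\varphi(m_v(\nu),J_v).
\end{equation}

\begin{lem}\label{lem:phases}
There are $s$, $J$, a variable $u\in T$, and constants $0<J_*\leq1/128$ and $0<t_-<t_+<1$ with the following properties. For all $v$, we have $e^{s_v}\leq\lambda_2/e$ and $J_*\leq J_v\leq2J_*\leq\min(J_1,J_2)$. Moreover, the set $\cM$ of maximisers of $\Phi$ satisfies
\begin{enumerate}
\item $D(\nu\|\mu)\geq(J_*/16)\|m(\nu)-m(\mu)\|^2$ for all $\mu\in\cM$ and all $\nu$, and
\item $\{m_u(\mu):\mu\in\cM\}=\{t_-,t_+\}$.
\end{enumerate}
\end{lem}
\begin{proof}
\textbf{Step 1: choosing a reference point.} We use a quantity related to entropic independence~\cite{AJKPV}, namely
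\[
K(h)=\sup_{\nu\neq\mu_h}\frac{\|m(\nu)-m(\mu_h)\|^2}{D(\nu\|\mu_h)}.
\]
Pinsker's inequality gives $K(h)\leq|T|/2$. Taking $\nu=\mu_{h+\varepsilon z}$, where $z$ is a top eigenvector and $\varepsilon\to0$, gives $K(h)\geq2\|\Cov(\mu_h)\|$.

We select a point as in Hofer's lemma. Let $d(h)=1-\max_v|h_v-\log\lambda|$. The supremum of $K(h)d(h)$ is finite and at least $2\chi$. Choose $h^0$ attaining at least half of it, and put $K=K(h^0)$, $d=d(h^0)$ and $J_*=4/K$. Then $Kd\geq\chi$, so $J_*\leq4d/\chi$. This gives the stated upper bounds on $J_*$, and also $12J_*\leq d/2$. If $\|h-h^0\|_\infty\leq12J_*$, then $d(h)\geq d/2$, and so
\begin{equation}\label{eq:local}
K(h)\leq4K=16/J_* .
\end{equation}
All parameters below will satisfy $\|s-h^0\|_\infty\leq6J_*$ and $J_*\leq J_v\leq2J_*$. The bound on $s_v$ follows. Property~1 follows from \eqref{eq:stationary}, \eqref{eq:local} and Lemma~\ref{lem:phi}.

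\textbf{Step 2: finding more than one maximiser.} Take $J_v=J_*$ for all $v$. Let $m^0=m(\mu_{h^0})$ and $s^0_v=h^0_v-\partial_t\varphi(m^0_v,J_*)$. For $s=s^0$, the bound $\partial_t^2\varphi\geq J_*$ gives
\[
\Phi(\nu)-\Phi(\mu_{h^0})\geq-D(\nu\|\mu_{h^0})+\frac2K\|m(\nu)-m^0\|^2 .
\]
By the definition of $K$, this is positive for some $\nu$. So $\mu_{h^0}$ is not a maximiser for $s=s^0$.

Suppose that the maximiser $\nu(s)$ is unique for every $s$ in the cube $\|s-h^0\|_\infty\leq3J_*$. Then $\nu(s)$ is continuous, and
\[
s\mapsto\bigl(h^0_v-\partial_t\varphi(m_v(\nu(s)),J_*)\bigr)_{v\in T}
\]
maps the cube into itself. By Brouwer's theorem it has a fixed point $s$. Then \eqref{eq:stationary} gives $\nu(s)=\mu_{h^0}$, and hence $s=s^0$, a contradiction. So some $s$ in the cube has two maximisers. By \eqref{eq:stationary} their means differ. Choose $u$ such that their values of $m_u$ are $t_1<t_2$.

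\textbf{Step 3: obtaining exactly two values.} We now replace $(s_u,J_u)$ with $(\alpha,\beta)$, where $J_*<\beta<2J_*$ and $|\alpha-s_u|\leq3(\beta-J_*)$. This adds $F(m_u(\nu))$ to $\Phi(\nu)$, where
\[
F(t)=\varphi(t,\beta)-\varphi(t,J_*)+(\alpha-s_u)t .
\]
By Lemma~\ref{lem:phi}, $F$ is strictly convex. If a new maximiser has $m_u=t$, then comparison with the two old maximisers gives $F(t)\geq\max(F(t_1),F(t_2))$. Hence $t\notin(t_1,t_2)$. At the largest allowed $\alpha$, the function $F$ is strictly increasing, so $t\geq t_2$. At the smallest it is strictly decreasing, so $t\leq t_1$.

Consider the set of $\alpha$ for which some maximiser has $t\leq t_1$, and the set for which some maximiser has $t\geq t_2$. These are closed and non-empty, and they cover an interval, so they intersect. Thus, for every $\beta$, some $\alpha$ gives at least two values of $m_u$.

Finally, $\max\Phi$ is a convex function of $(\alpha,\beta)$, since $\varphi$ is a maximum of functions affine in $J$. A maximiser with $m_u=t$ gives the subgradient $(t,\partial_J\varphi(t,\beta))$. These points lie on a strictly convex curve, so three values of $m_u$ would give a subdifferential with non-empty interior. The subdifferentials of a convex function at distinct points have disjoint interiors. So this happens for only countably many $(\alpha,\beta)$, and we choose $\beta$ to avoid them.
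\end{proof}

\subsection{A gadget with nearly independent terminals}

Fix the parameters from Lemma~\ref{lem:phases}. The extended instance $\Gamma_N(\delta)$ consists of $N$ copies of $\Omega$. Write $x_{i,v}$ for the $i$-th copy of $v\in T$. It receives the field $e^{s_v}$, except that copies of $u$ receive $e^{s_u+\delta}$. For each $v\in T$, choose an independent uniform permutation $\pi_v$ of $[N]$, and add the links $\exp(J_vx_{i,v}x_{\pi_v(i),v})$ for $i\in[N]$.

The \emph{terminals} are $x_{i_1,u},\dots,x_{i_\ell,u}$, where the indices are independent and uniform in $[N]$. We compare their joint distribution with
\[
Q_w=(1-w)\,p_{t_-}^{\otimes\ell}+w\,p_{t_+}^{\otimes\ell}.
\]

\begin{lem}\label{lem:gadget}
There is $c>0$ such that the following holds for large $N$, for $\ell\leq c\log N$ and for each $w\in[1/N,1-1/N]$. With probability at least $1-N^{-c}$, the terminals are distinct and there is $|\delta|\leq N^{-1/4}$ for which every assignment to the terminals has probability within a factor $1\pm N^{-c}$ of its probability under $Q_w$.
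\end{lem}
\begin{proof}
Sum out the variables that are not copies of $T$, so that a configuration is an element of $\Sigma^N$. Its \emph{type} is its empirical distribution on $\Sigma$. Let $\Phi^*=\max\Phi$. We take $\delta=0$ until Step~3.

\textbf{Step 1: moments.} Let $z$ be a sequence of length $N$ over a fixed alphabet, with empirical distribution $p$, and let $F$ be a fixed function on pairs of letters. Counting permutations by the frequencies of the pairs $(z_i,z_{\pi(i)})$ and applying Stirling's formula gives
\begin{equation}\label{eq:types}
\log\E_\pi\exp\sum_iF(z_i,z_{\pi(i)})=N\max_\gamma\bigl(\E_\gamma F-D(\gamma\|p\otimes p)\bigr)+O(\log N),
\end{equation}
where $\gamma$ has both marginals equal to $p$. Hence the total weight $Z(\nu)$ of the configurations of type $\nu$ satisfies
\begin{equation}\label{eq:first}
\log\E Z(\nu)=N\Phi(\nu)+O(\log N).
\end{equation}

Now let $Z_2(\xi)$ be the total weight of the pairs of configurations with joint type $\xi$. Let $(x,x')\sim\xi$ have marginals $\nu,\nu'$ and mutual information $I(\xi)$, and put $o_v=\Cov_\xi(x_v,x'_v)$.

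For each $v$, apply \eqref{eq:types} with $p$ the law of $(x_v,x'_v)$ and $F=J_v(xy+x'y')$. Let $t=m_v(\nu)$ and $t'=m_v(\nu')$, and let $k,k',\kappa,\kappa'$ be the corresponding objects from Lemma~\ref{lem:phi}. By that lemma and the Gibbs variational inequality, the maximum in \eqref{eq:types} exceeds $\varphi(t,J_v)+\varphi(t',J_v)$ by at most
\[
\log\E_{p\otimes p}\bigl[k(x,y)k'(x',y')\bigr]=\log(1+\kappa\kappa'o_v^2)\leq16J_*^2o_v^2 .
\]

Next, let $\mu\in\cM$ be closest to $\nu$. By Property~1 of Lemma~\ref{lem:phases},
\begin{align*}
I(\xi)&=\E_{x'}D(\xi(\cdot\mid x')\|\mu)-D(\nu\|\mu)\\
&\geq\frac{J_*}{16}\sum_v\Var(\E[x_v\mid x'])-D(\nu\|\mu)
\geq\frac{J_*}4\|o\|^2-O(\dist(\nu,\cM)^2).
\end{align*}
The last step uses $o_v^2\leq\Var(\E[x_v\mid x'])/4$ and the fact that $\cM$ is a compact subset of the interior of the simplex. Since $H(\xi)=H(\nu)+H(\nu')-I(\xi)$ and $16J_*^2\leq J_*/8$, we obtain
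\begin{equation}\label{eq:second}
\log\E Z_2(\xi)\leq N\Bigl(\Phi(\nu)+\Phi(\nu')-\frac{J_*}8\|o\|^2+O(\dist(\nu,\cM)^2)\Bigr)+O(\log N).
\end{equation}

\textbf{Step 2: typical permutations.} Choose types $\nu_-$ and $\nu_+$ within $O(1/N)$ of maximisers with $m_u=t_-$ and $m_u=t_+$. There are polynomially many joint types. So \eqref{eq:first}, \eqref{eq:second} and the Paley--Zygmund inequality show that $\log Z(\nu_\pm)\geq N\Phi^*-O(\log N)$ with probability $N^{-O(1)}$. A transposition changes $\log Z(\nu_\pm)$ by $O(1)$. By bounded differences, with probability $1-O(1/N)$,
\begin{equation}\label{eq:lower}
\log Z(\nu_\pm)\geq N\Phi^*-N^{2/3}.
\end{equation}
By Markov's inequality, with probability $1-O(1/N)$, all $Z(\nu)$ and $Z_2(\xi)$ are at most $N^{O(1)}$ times their expectations. Fix permutations with these properties.

\textbf{Step 3: balancing the phases.} A configuration has \emph{phase} $+$ if its type has $m_u>(t_-+t_+)/2$, and phase $-$ otherwise. The parameter $\delta$ multiplies its weight by $e^{\delta Nm_u}$. By \eqref{eq:first} and \eqref{eq:lower}, phase $+$ has probability $1-\exp(-\Omega(N^{3/4}))$ at $\delta=N^{-1/4}$. The same holds for phase $-$ at $\delta=-N^{-1/4}$. By continuity, some intermediate $\delta$ gives phase $+$ probability exactly $w$. Fix this $\delta$. It changes each weight by a factor of at most $\exp(N^{3/4})$, so each phase has weight at least $\exp(N\Phi^*-2N^{3/4})$.

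\textbf{Step 4: independence within a phase.} The \L ojasiewicz inequality near $\cM$, together with compactness elsewhere, gives $\Phi^*-\Phi(\nu)=\Omega(\dist(\nu,\cM)^q)$ for some $q\geq1$. Put $c'=1/(5q)$.

Draw two independent configurations conditioned on phase $\sigma$. By \eqref{eq:first}, both types are within $N^{-c'}$ of $\cM$, except with probability $\exp(-\Omega(N^{4/5}))$. By \eqref{eq:second}, we also have $\|o\|^2\leq N^{-c'}$, with a failure probability of the same form. So
\[
R=\frac1N\sum_i(x_{i,u}-t_\sigma)(x'_{i,u}-t_\sigma)=o_u+(m_u(\nu)-t_\sigma)(m_u(\nu')-t_\sigma)
\]
satisfies $\E|R|=O(N^{-c'/2})$. For non-empty $A\subseteq[\ell]$, averaging over the terminal indices gives
\[
\E_{i_1,\dots,i_\ell}\Bigl(\E\Bigl[\prod_{j\in A}(x_{i_j,u}-t_\sigma)\Bigm|\sigma\Bigr]\Bigr)^2=\E R^{|A|}\leq\E|R| .
\]
With probability $1-O(2^\ell N^{-c'/4})$, all these conditional moments are therefore at most $N^{-c'/8}$ in absolute value, for both phases. Expand the indicator of a terminal assignment in the variables $x_{i_j,u}-t_\sigma$. This shows that its conditional probability is within $2^\ell N^{-c'/8}$ of its probability under $p_{t_\sigma}^{\otimes\ell}$. The latter is at least $\min(t_-,1-t_+)^\ell$. The indices are distinct with probability at least $1-\ell^2/N$, so any sufficiently small $c$ works.
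\end{proof}

\subsection{The reduction}

The real parameters in Lemma~\ref{lem:phases} need not be known to the reduction. It will find suitable approximations by testing gadgets with its oracle.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the problems in Theorem~\ref{thm:six}. Let $G$ be an $n$-vertex graph of maximum degree at most $6$, bipartite if $\rho>1$. Let $\varepsilon$ be the required accuracy and put $L=n/\varepsilon$, which we may assume is large. By Lemma~\ref{lem:extended}, we may query extended instances. Taking medians, we may assume that all answers are accurate.

Fix a rational $t_0>0$ smaller than each of $t_-$, $1-t_+$ and $t_+-t_-$. Consider any rational pair $(\tau_-,\tau_+)$ for which the three corresponding quantities are at least $t_0$. A link $\rho^{xy}$ between independent variables with means $\tau_\sigma$ and $\tau_{\sigma'}$ has expectation $B_{\sigma\sigma'}=1+(\rho-1)\tau_\sigma\tau_{\sigma'}$. These numbers are bounded above and away from zero, and
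\[
B_{++}B_{--}-B_{+-}^2=(\rho-1)(\tau_+-\tau_-)^2 .
\]
Call a vertex \emph{occupied} if it has phase $+$. When $\rho>1$, reverse this convention on one side of $G$. In terms of the occupation indicators $z,z'$ of the ends of an edge, $B$ has the form $B_0B_1^zB_2^{z'}\zeta^{zz'}$, where $\zeta<1$ is bounded away from $1$.

Choose $k=O(\log L)$ such that $\zeta^k\leq1/(10L)$ for every such pair, and let $\ell=6k$. For each vertex $y$, choose $w_y$ so that the odds of $y$ being occupied cancel the factors $B_1^k$ or $B_2^k$ from its edges. There are $O(1)$ different values $w_y$, and they lie in $[L^{-O(1)},1-L^{-O(1)}]$.

Suppose that, for each $y$, we have a gadget $\Gamma_y$ whose terminal distribution is pointwise within a factor $e^{\pm1/(10L)}$ of $Q_{w_y}$, with $\tau_\pm$ in place of $t_\pm$. For each edge of $G$, join $k$ fresh pairs of terminals of its two gadgets with links $\rho^{xy}$. The result is an extended instance. Up to a factor $e^{\pm\varepsilon/10}$ and an explicitly computable constant, its partition function is
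\[
\prod_yZ(\Gamma_y)\cdot\sum_{S\subseteq V(G)}\zeta^{k\,e(S)},
\]
where $e(S)$ counts the edges inside $S$. Every $S$ becomes independent after deleting at most $e(S)$ vertices. So the sum exceeds the number of independent sets by a factor of at most $(1+\zeta^k)^n\leq e^{\varepsilon/10}$. Estimating this partition function and each $Z(\Gamma_y)$ therefore gives the required approximation.

It remains to find the gadgets. Let $N$ be a sufficiently high fixed power of $L$, and draw the permutations and terminal indices. Enumerate $(\tau_-,\tau_+)$, and the $2|T|$ fields and link parameters, over grids of mesh $N^{-3}$ in fixed ranges containing the true values. Since $|T|$ is a constant, there are polynomially many candidates.

For each candidate gadget, the probability that a given set of terminals is all zero is a ratio of two partition functions of extended instances. By inclusion--exclusion over $2^\ell=L^{O(1)}$ sets, we can estimate its terminal distribution to any inverse polynomial accuracy. All target probabilities are at least $L^{-O(1)}$. So we can reject every candidate with error worse than $e^{\pm1/(10L)}$ and accept every candidate with error at most $e^{\pm1/(20L)}$.

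Use any pair $(\tau_-,\tau_+)$ for which gadgets are accepted for all the required values $w_y$. Rounding the parameters to the grid changes probabilities by a factor $1+O(1/N)$. By Lemma~\ref{lem:gadget}, with high probability the grid point nearest to $(t_-,t_+)$ is such a pair.
\end{proof}

\begin{rem}
Theorem~\ref{thm:hard} shows that hardness is certified by one finite gadget. For example, fix a permissive antitone ferromagnetic nontrivial $g$ and a rational $\lambda\leq\lambda_0$. Let $f_k$ be the $k$-ary function with value $1+(1+\lambda)^k$ at $0$ and value $1$ elsewhere. A single constraint $f_k$ with fields $\lambda$ gives an equal mixture of the point mass at $0$ and $p_{\lambda/(1+\lambda)}^{\otimes k}$. Its covariance matrix has norm $\Omega(k)$. So $\NCSP(g,f_k)$ is \BIS-hard for large $k$, although both functions are permissive, antitone and log-supermodular.
\end{rem}

\section{Counting CSPs with stable sets of functions}\label{sec:alg}

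Throughout this section, $\cG$ is a stable antitone set that either is closed under pinning or consists of one antiferromagnetic binary function. We analyse Glauber dynamics by revealing partial information about the variables of small degree. Stability ensures that this loses only a polynomial factor of the variance of any function. The uncertainty that remains is confined to small clusters. Small and large degrees are separated in a similar way in~\cite{BGGSb}.

\subsection{Variables of large degree}

\begin{lem}\label{lem:strict}
If $f\in\cG$ depends on its $i$-th argument, then $f(e_i)<1$.
\end{lem}
\begin{proof}
Suppose that $f(e_i)=1$. We first find a function of the form \eqref{eq:binary} with $a=1$ and $\rho<1$. If $\cG$ consists of one antiferromagnetic function, this is $f$, up to the order of its arguments. Otherwise, take a minimal $x$ with $x_i=0$ and $f(x+e_i)<f(x)$. Choose $j$ with $x_j=1$, and pin all arguments other than $i$ and $j$ as in $x$. Minimality gives the required form.

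Apply this function to every pair $(x_i,y_j)$ with $i\in[M]$ and $j\in[R]$, and let $T=\{x_1,\dots,x_M\}$. With fields $\lambda\leq1$ on $T$, the marginal weight of $x$ is
\[
\lambda^{|x|}(1+b^M\rho^{|x|})^R .
\]
Let $M$ be large, and let $R$ be least such that $\Pr(x=0)\geq1/4$. Increasing $R$ by one at most doubles the odds of this event, so $\Pr(x=0)\leq2/5$. The weight $W_0$ of $x=0$ is at least $(1+\lambda)^M/4$. Every other $x$ has weight at most $W_0^{\rho'}$, where
\[
\rho'=\sup_{0<z\leq1}\frac{\log(1+\rho z)}{\log(1+z)}<1 .
\]
Only $e^{o(M)}$ vectors have $1\leq|x|\leq M^{2/3}$, so their total probability is $o(1)$. Hence $\Var|x|=\Omega(M^{4/3})$, and the covariance matrix has norm $\Omega(M^{1/3})$. This contradicts stability.
\end{proof}

We drop any arguments on which a function does not depend. By Lemma~\ref{lem:strict}, there is then $\theta\in(0,1)$ such that $f(x)\leq\theta$ for all $f\in\cG\cup\{\delta_0\}$ and all $x\neq0$. Let $r\geq1$ bound the arities, and put $c_1=\log(1/\theta)/(r2^r)$.

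Fix a $\cG$-instance with $n\geq2$ variables and Gibbs distribution $\mu$, and let $X\sim\mu$. The degree $\deg v$ is the number of constraints containing $v$. Two distinct variables are \emph{neighbours} if they share a constraint.

\begin{lem}\label{lem:rare}
For every set $A$ of variables, $\Pr(X_v=1\text{ for all }v\in A)\leq\exp(-c_1\sum_{v\in A}\deg v)$.
\end{lem}
\begin{proof}
Let $d\geq\sum_{v\in A}\deg v/r$ be the number of constraints meeting $A$. In each of them, divide the values at non-zero inputs by $\theta$. The new instance is still antitone. Let $\tilde Z$ be its partition function and $\tilde\E$ its expectation. Let $t(x)$ count those of the $d$ constraints whose input is non-zero. By Observation~\ref{obs:half}, $\tilde\E t\leq d(1-2^{-r})$. Jensen's inequality gives
\[
Z=\tilde Z\,\tilde\E\theta^t\geq\tilde Z\theta^{d(1-2^{-r})}.
\]
The assignments that are $1$ on all of $A$ have total original weight at most $\theta^d\tilde Z$. So their probability is at most $\theta^{d/2^r}$.
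\end{proof}

Fix an integer $\Delta$ with $(2er\Delta)^{1/\Delta}\leq e^{c_1/4}$. A variable is \emph{light} if its degree is at most $\Delta$, and \emph{heavy} otherwise.

\subsection{Observation schemes}

An \emph{observation scheme} assigns a random outcome $Y_v$ to each light variable $v$. The outcomes are independent given $X$, and we write $k_{v,j}(x)=\Pr(Y_v=j\mid X=x)$. There is a special outcome $0$, with $k_{v,0}>0$. For $j\neq0$, put $s_{v,j}=k_{v,j}/k_{v,0}$.

\begin{dfn}\label{dfn:admissible}
An observation scheme is \emph{$K$-admissible}, where $K\geq1$, if it satisfies the following conditions.
\begin{enumerate}
\item[(A1)] For every set $S$ of light variables, every possible value $y$ of $Y_S$ and every function $\psi$ of $X$,
\[
\sum_{v\in S:\,y_v=0}\ \sum_{j\neq0}\frac{\Cov(\psi,s_{v,j}\mid y)^2}{\E(s_{v,j}\mid y)}\leq K\Var(\psi\mid y),
\]
where terms with denominator zero are omitted.
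\item[(A2)] Certain pairs $(x_v,y_v)$ are declared to \emph{hide} $v$. Given $X$, each light variable is hidden with probability at most $e^{-c_1\Delta}$. For each outcome $y_v$, at most one possible value of $x_v$ leaves $v$ unhidden.
\item[(A3)] Each $k_{v,j}$ is a product of unary functions, except that if outcome $j$ always hides $v$, then $k_{v,j}$ may be any function of $v$ and its neighbours.
\end{enumerate}
\end{dfn}

The usual localisation argument bounds the effect of the \emph{next} observation. We instead bound the effect of forgetting the \emph{last} one. For this reason, we only need covariance bounds on variables that have already been observed.

\begin{lem}\label{lem:conserve}
Under (A1), every $\psi$ satisfies $\Var\psi\leq(n+1)^K\,\E\Var(\psi\mid Y)$.
\end{lem}
\begin{proof}
Let $\psi_S=\E(\psi\mid Y_S)$. Let $V_i$ be the average of $\E\Var(\psi\mid Y_S)$ over the sets $S$ of $i$ light variables. Then $V_{i-1}-V_i$ is the average, over those sets, of
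\[
\frac1i\sum_{v\in S}\E(\psi_S-\psi_{S\setminus\{v\}})^2 .
\]
Among functions of $Y_{S\setminus\{v\}}$, the best mean-square predictor of $\psi_S$ is $\psi_{S\setminus\{v\}}$. So we get an upper bound by replacing it with the value of $\psi_S$ when $Y_v$ is reset to $0$.

Suppose that $y_v=0$, and let $y'$ be obtained from $y$ by changing this outcome to $j$. Bayes' rule gives
\[
\Pr(y')=\Pr(y)\,\E(s_{v,j}\mid y),\qquad
\psi_S(y')-\psi_S(y)=\frac{\Cov(\psi,s_{v,j}\mid y)}{\E(s_{v,j}\mid y)} .
\]
Summing $\Pr(y')(\psi_S(y')-\psi_S(y))^2$ over $y$, $v$ and $j$, and using (A1), we obtain $V_{i-1}-V_i\leq(K/i)V_i$. Finally, $\prod_{i\leq n}(1+K/i)\leq(n+1)^K$.
\end{proof}

\emph{Glauber dynamics} repeatedly chooses a uniformly random variable and resamples it conditioned on all the others. Let $\cE$ be its Dirichlet form. Write $x\setminus C$ for the assignment obtained from $x$ by setting the variables in $C$ to zero. Since $\mu$ is antitone,
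\begin{equation}\label{eq:dirichlet}
\cE(\psi)\geq\frac1{2n}\sum_v\E\bigl(\psi(X)-\psi(X\setminus\{v\})\bigr)^2 .
\end{equation}
The next proof uses the cluster-swapping argument from disagreement percolation~\cite{vdB}.

\begin{lem}\label{lem:swap}
Under (A2) and (A3), for every $R_0\geq1$ and every $\psi$ with values in $[0,2]$,
\[
\E\Var(\psi\mid Y)\leq n^{O(1)}e^{O(R_0)}\cE(\psi)+O(ne^{-c_1R_0/4}).
\]
\end{lem}
\begin{proof}
Let $X'$ be an independent copy of $X$ given $Y$. The left-hand side is then $\frac12\E(\psi(X)-\psi(X'))^2$. Let $U(x,y)$ consist of the hidden light variables and the heavy variables with value $1$. Put $U=U(X,Y)\cup U(X',Y)$. By (A2), $X$ and $X'$ agree outside $U$.

Define $\size(A)=\sum_{v\in A}\max(\deg v,\Delta)$. By Lemma~\ref{lem:rare} and (A2), $\Pr(A\subseteq U(X,Y))\leq e^{-c_1\size(A)}$. If $A\subseteq U$ has size $R$, then a subset of size at least $R/2$ lies in $U(X,Y)$ or in $U(X',Y)$. Since $|A|\leq R/\Delta$,
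\[
\Pr(A\subseteq U)\leq2\cdot2^{R/\Delta}e^{-c_1R/2}.
\]
Now consider a connected set of size $R$ containing a given variable. Listing the neighbours of its members in breadth-first order produces at most $rR$ entries. The set is determined by the positions at which new members first appear, and there are at most $R/\Delta$ of these. So there are at most $(er\Delta)^{R/\Delta}$ such sets. By the choice of $\Delta$, the probability that some component of $U$ has size greater than $R_0$ is $O(ne^{-c_1R_0/4})$. This accounts for the second term.

Let $C_1,C_2,\dots$ be the components of $U$, in an order determined by $U$. Exchanging the values of $X$ and $X'$ on $C_1\cup\dots\cup C_j$ leaves $U$ unchanged. It also preserves the joint probability of $(X,X',Y)$. Indeed, the members of $U$ in the scope of any constraint lie in one component, and by (A3) the same holds for each factor of $k_{v,Y_v}$. So the assignment $X^j$ obtained from $X$ by this exchange has law $\mu$.

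The sequence $X^0,X^1,\dots$ leads from $X$ to $X'$ in at most $n$ steps, and $X^{j-1}\setminus C_j=X^j\setminus C_j$. By Cauchy--Schwarz, the event that all components have size at most $R_0$ contributes at most
\[
4n^2\sum_C\E\bigl(\psi(X)-\psi(X\setminus C)\bigr)^2
\]
to $\E(\psi(X)-\psi(X'))^2$. The sum is over the $ne^{O(R_0)}$ connected sets of size at most $R_0$.

For each $C$, set its variables to zero one at a time. Each intermediate assignment is at least as probable as the starting one, and arises from at most $2^{|C|}$ starting assignments. So the term for $C$ is at most $|C|\,2^{|C|}\sum_{v\in C}\E(\psi(X)-\psi(X\setminus\{v\}))^2$. Now apply \eqref{eq:dirichlet}.
\end{proof}

\subsection{The FPRAS}

\begin{lem}\label{lem:fpras}
If there is a constant $K$ such that every $\cG$-instance has a $K$-admissible observation scheme, then $\NCSP(\cG)$ has an FPRAS.
\end{lem}
\begin{proof}
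Let $0<\delta<1$. Combine Lemmas~\ref{lem:conserve} and~\ref{lem:swap}, with $R_0$ a large multiple of $\log(n/\delta)$. For some constant $C$, every $\psi$ with values in $[0,2]$ then satisfies
\[
\Var\psi\leq(n/\delta)^C\cE(\psi)+\delta .
\]
Start Glauber dynamics from a distribution whose density with respect to $\mu$ is at most $2$. The density $\psi_t$ after $t$ steps takes values in $[0,2]$. The transition matrix is positive semidefinite, so $\Var\psi_{t+1}\leq\Var\psi_t-\cE(\psi_t)$. Hence
\[
\Var\psi_{t+1}-\delta\leq\bigl(1-(\delta/n)^C\bigr)(\Var\psi_t-\delta).
\]
After a number of steps polynomial in $n/\delta$, the chain is within total variation distance $\sqrt\delta$ of $\mu$.

Given an instance $\Omega$, let $\Omega_i$ be obtained by applying $\delta_0$ to its first $i$ variables. Then $Z(\Omega_n)=1$. By Observation~\ref{obs:half}, the ratio $Z(\Omega_i)/Z(\Omega_{i-1})$ is the probability in $\Omega_{i-1}$ of an event of probability at least $1/2$. So the Gibbs distribution of $\Omega_i$ has density at most $2$ with respect to that of $\Omega_{i-1}$. Starting from the all-zero assignment, we can therefore sample from $\Omega_{n-1},\dots,\Omega_0$ in turn, with the variation errors adding up. Polynomially many independent repetitions estimate all the ratios, and hence $Z(\Omega)$, to the required accuracy.
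\end{proof}

\begin{thm}\label{thm:easy}
If $\cG$ is a stable antitone set that is closed under pinning, then $\NCSP(\cG)$ has an FPRAS.
\end{thm}
\begin{proof}
Choose $\lambda\leq e^{-c_1\Delta}$ with $\chi_\lambda(\cG)<\infty$. We use the observations underlying the field dynamics~\cite{CFYZ}, namely $k_{v,0}(x)=\lambda^{x_v}$ and $k_{v,1}(x)=(1-\lambda)x_v$. Declare $v$ hidden if $x_v=1$ and $y_v=0$. Conditions (A2) and (A3) are immediate.

For (A1), condition on $Y_S=y$. This pins the variables with outcome $1$ to the value $1$, and puts the field $\lambda$ on $T=\{v\in S:y_v=0\}$. Since $\cG$ is closed under pinning, the conditional distribution is of the form in Definition~\ref{dfn:stable}. By \eqref{eq:cs},
\[
\sum_{v\in T}\Cov(\psi,x_v\mid y)^2\leq\chi_\lambda(\cG)\Var(\psi\mid y).
\]
As $s_{v,1}=(1-\lambda)x_v/\lambda$, it remains to show that $\Pr(x_v=1\mid y)$ is either zero or at least a positive constant.

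With probability at least $2^{-r\Delta}$, all unpinned neighbours of $v$ are $0$. The odds of $x_v=1$ are then $\lambda$ times a product of at most $\Delta$ values of functions in $\cG\cup\{\delta_0\}$. If this product is non-zero, it is at least a positive constant. If it is zero, then antitonicity makes $x_v=1$ impossible. So Lemma~\ref{lem:fpras} applies.
\end{proof}

\subsection{Putting the pieces together}

One structural lemma is still needed.

\begin{lem}\label{lem:imp}
Suppose that every function in $\cF$ has a support that is closed under $\wedge$ and is antitone on that support. If no function in $\Fzo$ has support $\IMP$, then $\cF$ is essentially antitone.
\end{lem}
\begin{proof}
Let $f\in\cF$ be non-zero. Pin the arguments that are constant on its support, and identify those that are equal on its support. Let $R$ be the support of the resulting function. It is closed under $\wedge$ and has no constant coordinate, so $0\in R$. It suffices to prove that $R$ is closed downwards.

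Suppose not, and take a minimal $z\in R$ such that some $z'<z$ is not in $R$. Then $|z|\geq2$, and $z$ is the only member of $R$ between $z'$ and $z$. Take two coordinates at which $z$ is $1$. They differ in some member of $R$, whose meet with $z$ lies strictly between $0$ and $z$. By minimality, $R$ therefore contains some $e_i\leq z$.

We can arrange that $z'_i=0$. If some unit vector below $z$ is missing from $R$, take it as $z'$. Otherwise, choose any $i$ with $z_i=1$ and $z'_i=0$.

Now pin the coordinates outside $z$ to $0$, identify the coordinates of $z'$ as a variable $x$, call coordinate $i$ the variable $y$, and sum out the rest. The support of the resulting function contains $(0,0)$, $(0,1)$ and $(1,1)$, but not $(1,0)$. This is a contradiction.
\end{proof}

\medskip\noindent\textbf{Theorem~\ref{thm:pin} (restated).} {\itshape\statepin}

\begin{proof}
If $\cF$ is essentially antitone, then $\cF^\circ\subseteq\Fzo$, and every non-zero function in $\cF$ is the product of a member of $\cF^\circ$ with pins and equalities. Merging equal variables and substituting pinned values shows that $\NCSP(\cF,\delta_0,\delta_1)$ and $\NCSP(\cF^\circ)$ are AP-interreducible. Also, $\cF\subseteq\LSM$ if and only if $\cF^\circ\subseteq\LSM$. After scaling, $\cF^\circ$ is an antitone set that is closed under pinning.

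The three cases of Property~1 now follow from Theorem~\ref{thm:old}(1), Theorem~\ref{thm:pure} and Theorem~\ref{thm:easy}, respectively.

Suppose that none of these cases holds. If $\Fzo$ contains both kinds of unaries, then Properties~2 and~3 follow from Theorem~\ref{thm:old}(1). If every function in $\cF$ is pure, they follow from Theorem~\ref{thm:pure}. Otherwise, by Theorem~\ref{thm:old}(2) and Lemma~\ref{lem:imp}, we may assume after a bit-flip that $\cF$ is essentially antitone. Then $\cF^\circ$ is unstable. By Lemma~\ref{lem:binary}, it contains a nontrivial binary function. This function is ferromagnetic if $\cF\subseteq\LSM$, and can be chosen antiferromagnetic otherwise. Theorem~\ref{thm:hard} completes the proof.
\end{proof}

\section{Two-spin}

The hardness proof never used $\delta_1$. The scheme in Theorem~\ref{thm:easy} does use it, since an outcome may pin a variable to $1$. For a single antiferromagnetic function, we need a scheme whose conditional distributions can be built without such pins.

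\subsection{An observation scheme without pinning}

\begin{lem}\label{lem:twospin}
Let $f$ be an antitone antiferromagnetic binary function with $f(0,0)=1$, and suppose that $\{f\}$ is stable. Then there is a constant $K$ such that every $\{f\}$-instance has a $K$-admissible observation scheme.
\end{lem}
\begin{proof}
Write $f$ as in \eqref{eq:binary}, so $\rho<1$. By Lemma~\ref{lem:strict}, $a,b<1$. For a light variable $v$, let $N(v)$ be its set of neighbours and let $N[v]=N(v)\cup\{v\}$. The constraints at $v$ can be arranged in only finitely many ways, so all constants below can be chosen independently of $v$ and of the instance.

\textbf{The outcome $0$.} For non-empty $A\subseteq N[v]$, a \emph{probe} on $A$ is a new variable $z$ with field $\lambda$ and with constraints $f(u,z)$ for all $u\in A$. Put $\tau=\lambda b^{|A|}$. Summing out $z$ gives a positive function $P_A$, and given $x$ the probe has mean $q_A(x)$, where
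\[
P_A(x)=a^{|x_A|}(1+\tau\rho^{|x_A|}),\qquad q_A(x)=\frac{\tau\rho^{|x_A|}}{1+\tau\rho^{|x_A|}} .
\]
As a multilinear polynomial, $q_A$ has top coefficient $\tau(\rho-1)^{|A|}+O(\tau^2)$. Choose $\lambda\leq\lambda_1$, with $\lambda_1$ from Lemma~\ref{lem:fields}, so small that these coefficients are non-zero and $\chi_\lambda(\{f\})<\infty$. For every $B\subseteq N[v]$, the constant function and the $q_A$ with $\emptyset\neq A\subseteq B$ then form a basis for the functions of $x_B$. Define $k_{v,0}=\eta\prod_AP_A$, where $\eta>0$ is a small constant.

\textbf{The other outcomes.} Let $\sigma\in\{0,1\}$. When $x_v=\sigma$, the constraints between $v$ and a neighbour $u$ multiply to a constant times $r_u^{x_u}$, where $r_u\in[0,1)$ depends on $\sigma$. Let $N_\sigma=\{u\in N(v):r_u>0\}$. The other neighbours are forced to be $0$. With $v$ and those neighbours set accordingly, there is a unique expansion
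\[
(1-k_{v,0}(x))\prod_{u\in N_\sigma}r_u^{x_u}=\sum_{A\subseteq N_\sigma}w_{\sigma,A}\,\mathbf 1[x_A=0].
\]
At $\eta=0$, the coefficient $w_{\sigma,A}$ is $\prod_{u\in A}(1-r_u)\prod_{u\in N_\sigma\setminus A}r_u>0$. So all coefficients are positive for small $\eta$. Introduce outcomes $(\sigma,A)$ with
\[
k_{v,(\sigma,A)}(x)=w_{\sigma,A}\,\mathbf 1[x_v=\sigma]\,\mathbf 1[x_A=0]\prod_{u\in N_\sigma}r_u^{-x_u}.
\]
On assignments of positive weight, these functions sum to $1-k_{v,0}$, so they define a scheme. Declare $v$ hidden exactly when $y_v=0$. Then (A3) holds, and (A2) holds for small $\eta$.

\textbf{The covariance bound.} Condition on $Y_S=y$. Call a variable \emph{fixed} if it is in $S$ and has a non-zero outcome, and \emph{free} otherwise. The outcome of a fixed variable determines its value. Its factor cancels all constraints between that variable and free variables, leaving only some constraints $\delta_0$.

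Each $v\in S$ with $y_v=0$ contributes its probes. If the set of a probe contains fixed variables, then substituting their values leaves a probe on the remaining variables, with a field in $[0,\lambda]$. Such a field is $\delta_0$ or, by Lemma~\ref{lem:fields}, a limit of realisable fields.

Let $T$ be the set of probes whose sets contain only free variables. We have shown that the joint law of the probes in $T$ is a limit of laws of the form in Definition~\ref{dfn:stable}. So their covariance matrix has norm at most $\chi_\lambda(\{f\})$. By the law of total covariance, the same holds for their conditional means $q_A(x)$.

Once the fixed values are substituted, each $s_{v,j}$ is a function of the free variables in $N[v]$. It is therefore a constant plus a linear combination, with bounded coefficients, of the means of the probes in $T$ belonging to $v$. By \eqref{eq:cs},
\[
\sum_{v\in S:\,y_v=0}\ \sum_{j\neq0}\Cov(\psi,s_{v,j}\mid y)^2=O(\Var(\psi\mid y)).
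\]

\textbf{The denominators.} The function $s_{v,(\sigma,A)}$ is at least a positive constant on the event $\{x_v=\sigma,\ x_A=0\}$, and is zero elsewhere. Suppose that this event has positive conditional probability. The conditional weight is antitone in the free variables. So with probability at least $2^{-\Delta-1}$, the variable $v$ and all its free neighbours are $0$. This gives a constant lower bound if $\sigma=0$.

If $\sigma=1$, change $x_v$ to $1$ in such an assignment. This affects only the constraints at $v$ and the factors $k_{u,0}$ with $u\in N[v]$. None of them becomes zero, since otherwise $x_v=1$ would be impossible. So the weight decreases by at most a constant factor. In both cases $\E(s_{v,j}\mid y)$ is at least a positive constant, and (A1) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\noindent\textbf{Theorem~\ref{thm:two} (restated).} {\itshape\statetwo}

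\begin{proof}
If neither $f$ nor $\bar f$ is antitone, apply Theorem~\ref{thm:old}(3). Otherwise, after a bit-flip and scaling, $f$ is antitone with $f(0,0)=1$. If $\{f\}$ is stable, then Lemmas~\ref{lem:twospin} and~\ref{lem:fpras} give an FPRAS. If it is unstable, then $\chi_\lambda(\{f\})=\infty$ for some $\lambda\leq\lambda_0$, and Theorem~\ref{thm:hard} applies with $\rho<1$.
\end{proof}

Together with \cite[Theorem~2]{BBGMZ}, this shows that for every binary $f\in\cB$, the problem $\NCSP(f)$ has an FPRAS, or is AP-interreducible with \BIS, or has no FPRAS unless $\NP=\RP$.

\end{document}
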